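\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\Coag}{\mathrm{Coag}}
\newcommand{\Frag}{\mathrm{Frag}}
\newcommand{\hy}{\mbox{-}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\dual}[4]{#1\quad\begin{array}{c}#2\\
\xrightarrow{\hspace{2.8cm}}\\[-1.5ex]\xleftarrow{\hspace{2.8cm}}\\
#4\end{array}\quad #3}

\title{Coag-Frag duality for generalized gamma mixtures\\
from one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James extended the coagulation-fragmentation dualities of Pitman and of Dong,
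Goldschmidt and Martin to the laws $\PP_\alpha(\zeta)$ of the normalized jumps
of a generalized gamma subordinator run up to an arbitrary independent time
$\zeta$. We give a short proof of both of his duality theorems, including the
explicit form of the dependent coagulation operators. Pitman and Yor's
subordinator representation of $\PD(\alpha,\theta)$, read as an identity between
measures, remains true for negative $\theta$, where its gamma distributions
become L\'evy measures. Two values of $\theta$ then give the two dualities.
Only textbook properties of Poisson processes are used, and no duality for the
Poisson-Dirichlet family is assumed.
\end{abstract}

\section{Introduction}
Let $\mathcal P$ be the space of mass partitions $p=(p_1\ge p_2\ge\cdots\ge0)$
with $\sum_kp_k=1$. A coagulation operator merges terms of a mass partition at
random, and a fragmentation operator splits them. Two such operators are dual,
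relative to two laws on $\mathcal P$, if fragmenting a sample $X$ from the
coarse law and coagulating a sample $Y$ from the fine law produce the same
\emph{joint} law for $(X,Y)$. See \cite[Chapter 5]{Pit06} for background.

The classical examples concern the Poisson-Dirichlet laws $\PD(\alpha,\theta)$.
Pitman \cite{Pit99} found a duality between $\PD(\alpha\delta,\theta)$ and
$\PD(\alpha,\theta)$ in which every term is split. Dong, Goldschmidt and Martin
(DGM) \cite{DGM}, extending Bertoin and Goldschmidt \cite{BG}, found one between
$\PD(\alpha,\theta)$ and $\PD(\alpha,\theta+1)$ in which a single size-biased
term is split. James \cite[Theorems 3.4 and 4.4]{J10} carried both over to a
family $\PP_\alpha(\zeta)$ indexed by an arbitrary random variable $\zeta\ge0$.
For $0<\alpha,\delta<1$, and with operators defined below, his results are
\begin{equation}\label{dualI}
\dual{\PP_\alpha(\tau_\delta(\zeta))}{\PP_\delta(\zeta)\hy\Coag}
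{\PP_{\alpha\delta}(\zeta)}{\PD(\alpha,-\alpha\delta)\hy\Frag}
\end{equation}
and
\begin{equation}\label{dualII}
\dual{\PP_\alpha(\gamma_{1/\alpha}+\zeta)}
{\beta_{(\frac{1-\alpha}{\alpha},1)}
\frac{\gamma_{1/\alpha}}{\gamma_{1/\alpha}+\zeta}\hy\Coag}
{\PP_\alpha(\zeta).}{\Frag\hy\PD(\alpha,1-\alpha)}
\end{equation}
The fragmentations are the classical ones, but the variable directing each
coagulation now depends on the input.

The arguments in \cite{J10} compute the law of the output of each operator
separately. They use a Markov-Krein identity from \cite{VYT} for \eqref{dualI}
and the posterior analysis of normalized random measures from \cite{JLP} for
\eqref{dualII}. The shortest later route to \eqref{dualI} that we know is that of
Ho, James and Lau \cite{HJL25}, which covers general stable Poisson-Kingman laws.
It applies a change of measure to Pitman's duality, so it rests on Pitman's
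calculation with partition probability functions, together with the description
by composed local times in \cite{BP}. James \cite{J25} treats arbitrary
subordinators, views duality as a regrouping of Poisson points, and computes joint
partition probabilities by mixed Poisson sampling. The operators in
\eqref{dualII} are studied further in \cite{J13,HJL21}.

Here we derive both theorems from one identity, Proposition \ref{key}, whose
proof is a substitution in a one-dimensional integral. The identity and the
marking theorem for Poisson processes give \eqref{dualI}. The identity and the
Mecke formula give \eqref{dualII}. In each case we exhibit one pair $(X,Y)$ that
fits both descriptions, so the joint law is obtained directly. We need no
partitions of integers, stick-breaking, Markov-Krein identity or posterior
formula, and we assume none of the earlier dualities.

The theorems are James's, and the couplings are also known. Grouping the jumps of
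one subordinator by those of another appears in \cite{BLG,BP,J10,J25}. In the
stable case our marking step is the familiar invariance property behind Ruelle's
cascades \cite{Ruelle}. The coupling in Section \ref{secDGM} is that of
\cite[Theorem 3.1]{DGM}, as adapted in \cite{J10}. The substitution is the one
behind Pitman and Yor \cite[Proposition 21]{PY97}, and the use of Palm formulae
for size-biased sampling goes back to Perman, Pitman and Yor \cite{PPY}. Our
contribution is to show that this substitution, used for both signs of $\theta$,
replaces the heavier inputs listed above.

\section{Poisson processes and mass partitions}
We identify a summable collection $c$ of positive numbers with its decreasing
arrangement $\Rank(c)$. Its \emph{total} is $|c|=\sum_kc_k$ and its \emph{shape}
is $\bar c=c/|c|\in\mathcal P$. Test functions are non-negative and measurable,
so integrals may be interchanged freely. We write $\gamma_a$ for a gamma variable
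with shape parameter $a$ and scale $1$, and $\beta_{(a,b)}$ for a beta variable.

We use the following facts about a Poisson process $N$ with $\sigma$-finite
intensity $\mu$; see \cite[Chapters 3--5]{LP}.
\begin{enumerate}
\item[(P1)] The law of $N$ is characterized by
$\E\exp(-\sum_{x\in N}g(x))=\exp(-\int(1-e^{-g})\,d\mu)$.
\item[(P2)] (Marking and mapping.) If, given $N$, the points $x$ receive
independent marks with laws $K_x$, then the marked points form a Poisson process
with intensity $\mu(dx)K_x(dz)$, and the marks alone form one with intensity
$\int K_x\,\mu(dx)$. In particular, by (P1), a Poisson process with intensity
$\mu\otimes K$, for a probability measure $K$, is a Poisson process with
intensity $\mu$ carrying iid marks of law $K$, independent of the points.
\item[(P3)] (Mecke formula.)
$\E\sum_{x\in N}H(x,N)=\int\E H(x,N\cup\{x\})\,\mu(dx)$.
\end{enumerate}

\subsection{Stable Poisson-Kingman distributions}
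Fix $0<\alpha<1$. Let $\Delta$ be a Poisson process on $(0,\infty)$ with
intensity $\nu_\alpha(dx)=\alpha x^{-\alpha-1}dx/\Gamma(1-\alpha)$, and put
$S=|\Delta|$ and $P=\bar\Delta$. Then $S$ is stable, with
$\E e^{-\omega S}=e^{-\omega^\alpha}$ and density $f_\alpha$, and the law of $P$
is $\PD(\alpha,0)$. The numbers $\Delta_k^{-\alpha}/\Gamma(1-\alpha)$ are the
arrival times of a unit rate Poisson process. By the law of large numbers,
$S=T_\alpha(P)$ almost surely, where
\[
T_\alpha(p)=\lim_{k\to\infty}\bigl(k\Gamma(1-\alpha)p_k^\alpha\bigr)^{-1/\alpha}.
\]
The quantity $T_\alpha(p)^{-\alpha}$ is the $\alpha$-diversity of $p$.

The Poisson-Kingman law $\PK_\alpha(\eta)$ of \cite{Pit03} is the mixture, over
$\eta(ds)$, of the laws of $P$ given $S=s$. When $\eta(ds)=h(s)f_\alpha(s)ds$, it
is therefore the law with density $h(T_\alpha(p))$ relative to $\PD(\alpha,0)$.
For $\theta>-\alpha$, the law $\PD(\alpha,\theta)$ is the case
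$h(s)\propto s^{-\theta}$.

\subsection{Generalized gamma jumps and the laws $\PP_\alpha(\zeta)$}
For $\theta>-1$, $\theta\ne0$, define a measure on $(0,\infty)$ by
\[
m_\theta(dx)=\frac{|\theta|}{\Gamma(1+\theta)}\,x^{\theta-1}e^{-x}\,dx,
\qquad\text{so that}\qquad \int x\,m_\theta(dx)=|\theta|.
\]
For $\theta>0$ this is the law of $\gamma_\theta$. For $\theta=-\alpha$ it is
$e^{-x}\nu_\alpha(dx)$, the L\'evy measure of the generalized gamma subordinator
$\tau_\alpha$, which has no drift and has Laplace exponent $(1+\omega)^\alpha-1$.

Let $J_\alpha(A)$ be the ranked jumps of $\tau_\alpha$ during an interval $A$,
and write $J_\alpha(t)$ for $J_\alpha((0,t])$. This is a Poisson process with
intensity $t\,m_{-\alpha}$, and it is an exponential tilt of a stable one:
\begin{equation}\label{tilt}
\E F(J_\alpha(t))=\E\bigl[e^{t-t^{1/\alpha}S}F(t^{1/\alpha}\Delta)\bigr],
\qquad t>0.
\end{equation}
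Indeed, $t^{1/\alpha}\Delta$ has intensity $t\nu_\alpha$ and
$\int(1-e^{-x})\nu_\alpha(dx)=1$. So for $F(c)=e^{-\sum_kg(c_k)}$ both sides
equal $\exp(-t\int(1-e^{-g(x)})e^{-x}\nu_\alpha(dx))$, and (P1) applies.

For a random variable $\zeta\ge0$, the law $\PP_\alpha(\zeta)$ is defined by
\begin{equation}\label{law}
\PP_\alpha(\zeta)(dp)=
\E\bigl[e^{\zeta-\zeta^{1/\alpha}T_\alpha(p)}\bigr]\,\PD(\alpha,0)(dp).
\end{equation}
It is the mixture of the laws $\PP_\alpha(b)$ over the values $b$ of $\zeta$.
Here $\PP_\alpha(0)=\PD(\alpha,0)$, and for $b>0$ equation \eqref{tilt} shows
that $\PP_\alpha(b)$ is the law of $\bar J_\alpha(b)$.

Suppose that $L>0$ is a function of a random element $Z$ independent of
$\tau_\alpha$, and let $LU_k$ be the time of the $k$th largest jump of
$\tau_\alpha$ in $(0,L]$. Given $Z$, the jump sizes and rescaled times form a
Poisson process with intensity $L\,m_{-\alpha}\otimes\mathrm{Uniform}[0,1]$.
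Hence, by (P2),
\begin{equation}\label{unif}
(U_k)\text{ is iid Uniform}[0,1]\text{ and independent of }(Z,J_\alpha(L)).
\end{equation}
In the language of \cite{J10}, the $U_k$ are the locations of the atoms of the
bridge $y\mapsto\tau_\alpha(Ly)/\tau_\alpha(L)$.

Both dualities come from the next identity.

\begin{prop}\label{key}
Let $K_t$ be the joint law of the total and the shape of $J_\alpha(t)$. For
$\theta>-\alpha$, $\theta\neq0$,
\begin{equation}\label{keyeq}
\int_0^\infty K_t\;m_{\theta/\alpha}(dt)=m_\theta\otimes\PD(\alpha,\theta).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{tilt} and the substitution $x=t^{1/\alpha}S$, the integral of $F$
against the left side is a constant multiple of
\[
\E\int_0^\infty t^{\theta/\alpha-1}e^{-t^{1/\alpha}S}F(t^{1/\alpha}S,P)\,dt
=\alpha\int_0^\infty x^{\theta-1}e^{-x}\,\E\bigl[S^{-\theta}F(x,P)\bigr]dx.
\]
So the two sides are proportional. Since $\E|J_\alpha(t)|=\alpha t$, both give
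the value $|\theta|$ to $F(x,p)=x$.
\end{proof}

\begin{rem}
For $\theta>0$ this is \cite[Proposition 21]{PY97}. For $\theta<0$ both sides are
infinite measures, which we shall use as Poisson intensities. A different
extension to negative $\theta$, in terms of probability laws, is given by James
and Orbanz \cite{JO}.
\end{rem}

\section{Pitman style duality for $\PP_\alpha(\zeta)$}
Fix $0<\alpha,\delta<1$ and let $\zeta,\tau_\delta,\tau_\alpha$ be independent.
On $\{\zeta>0\}$ put $L=\tau_\delta(\zeta)$. Let $A_1,A_2,\ldots$ be the jump
intervals $(\tau_\delta(u-),\tau_\delta(u)]$, $u\le\zeta$, in order of decreasing
length. They are disjoint subintervals of $(0,L]$ of total length $L$. By
\eqref{unif} with $Z=(\zeta,\tau_\delta)$, almost surely every jump of
$\tau_\alpha$ in $(0,L]$ occurs in one of them. Thus the \emph{clusters}
$C_j=J_\alpha(A_j)$ partition $J_\alpha(L)$. Define
\begin{equation}\label{coupleI}
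Q=\bar J_\delta(\zeta),\qquad Y=\bar J_\alpha(L),\qquad
X=\Rank\bigl(|C_j|/\tau_\alpha(L),\ j\ge1\bigr).
\end{equation}

\subsection{Coagulation}
For $p,q\in\mathcal P$, let $\Coag_q(p,\cdot)$ be the law of
\[
\Rank\Bigl(\sum_kp_k\indic_{(U_k\in I_j)},\ j\ge1\Bigr),
\]
where the $U_k$ are iid uniform and the $I_j$ are disjoint subintervals of
$[0,1]$ with lengths $q_j$. The positions of the intervals do not matter. On
$\{\zeta=0\}$, following \cite{J10}, we take $Q\sim\PD(\delta,0)$ and
$Y\sim\PD(\alpha,0)$ independent, and draw $X$ from $\Coag_Q(Y,\cdot)$.

James's operator draws $q$ from its conditional law given the input:
\[
\PP_\delta(\zeta)\hy\Coag(p,\cdot)=\int\Coag_q(p,\cdot)\Pr(Q\in dq\mid Y=p).
\]

\begin{prop}\label{coagI}
We have $Y\sim\PP_\alpha(\tau_\delta(\zeta))$, and the law of $X$ given $Y$ is
$\PP_\delta(\zeta)\hy\Coag(Y,\cdot)$. Given $Y=p$, with $T_\alpha(p)=v$, the law
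of $Q$ is $\PK_\delta(\eta^{(v)})$, where
\begin{equation}\label{eta}
\eta^{(v)}(ds)\propto
\E\bigl[e^{\zeta-v\zeta^{1/(\alpha\delta)}s^{1/\alpha}}\bigr]f_\delta(s)\,ds.
\end{equation}
\end{prop}

\begin{proof}
The law of $Y$ follows by conditioning on $\tau_\delta(\zeta)$. The intervals
$I_j=A_j/L$ have lengths $Q_j$, so \eqref{unif} shows that $X$ has law
$\Coag_Q(Y,\cdot)$ given $(\zeta,Q,Y)$. This gives the second claim.

Now fix $\zeta=b>0$ and apply \eqref{tilt}, first to $\tau_\alpha$ at time $L$
and then to $\tau_\delta$ at time $b$. Writing $s=T_\delta(q)$ and
$v=T_\alpha(p)$, the second application replaces $L$ by $b^{1/\delta}s$. So
relative to $\PD(\delta,0)(dq)\,\PD(\alpha,0)(dp)$, the pair $(Q,Y)$ has density
\begin{equation}\label{joint}
e^{b-b^{1/\delta}s}\;e^{b^{1/\delta}s-(b^{1/\delta}s)^{1/\alpha}v}
=e^{b-vb^{1/(\alpha\delta)}s^{1/\alpha}}.
\end{equation}
This also holds for $b=0$. Averaging over $b$ and conditioning on $p$ gives
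\eqref{eta}.
\end{proof}

\subsection{Fragmentation}
Let $\PD(\alpha,-\alpha\delta)\hy\Frag(p,\cdot)$ be the law of
$\Rank(p_iV^{(i)}_k,\ i,k\ge1)$, where $V^{(1)},V^{(2)},\ldots$ are iid with law
$\PD(\alpha,-\alpha\delta)$.

\begin{prop}\label{fragI}
For the same pair $(X,Y)$, we have $X\sim\PP_{\alpha\delta}(\zeta)$, and the law
of $Y$ given $X$ is $\PD(\alpha,-\alpha\delta)\hy\Frag(X,\cdot)$.
\end{prop}

\begin{proof}
The fragmentation operator does not involve $\zeta$, so it suffices to treat a
constant $\zeta=b$ and then average the joint law over $b$.

Let $b>0$. The lengths $t_j$ of the intervals $A_j$ form a Poisson process with
intensity $b\,m_{-\delta}$. Given $\tau_\delta$, the pairs $(|C_j|,\bar C_j)$ are
independent with laws $K_{t_j}$, because the $A_j$ are disjoint. By (P2) and
Proposition \ref{key} with $\theta=-\alpha\delta$, these pairs form a Poisson
process with intensity
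\[
b\int_0^\infty K_t\;m_{-\delta}(dt)
=b\,m_{-\alpha\delta}\otimes\PD(\alpha,-\alpha\delta).
\]
By (P2) again, the ranked totals are distributed as $J_{\alpha\delta}(b)$, and
the corresponding shapes $V^{(1)},V^{(2)},\ldots$ are iid
$\PD(\alpha,-\alpha\delta)$, independent of the totals. Hence
$X\sim\PP_{\alpha\delta}(b)$. Since the clusters partition $J_\alpha(L)$, we have
$Y=\Rank(X_iV^{(i)}_k,\ i,k\ge1)$, as required.

For $b>0$ we have thus equated two laws for $(X,Y)$. One is obtained from
\eqref{joint} by applying $\Coag_q$, and the other from $\PP_{\alpha\delta}(b)$
by fragmenting. Neither kernel depends on $b$. As $b\downarrow0$, the densities
in \eqref{joint} and \eqref{law} tend to $1$ pointwise, and hence in $L^1$ by
Scheff\'e's lemma. So the equality persists at $b=0$.
\end{proof}

\subsection{Duality}
The two propositions together are the diagram \eqref{dualI}.

\begin{thm}[{James \cite[Theorem 3.4]{J10}}]\label{thmI}
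Let $0<\alpha,\delta<1$ and let $\zeta\ge0$ be any random variable. For random
elements $X,Y$ of $\mathcal P$, conditions {\rm(i)} and {\rm(ii)} are equivalent.
\begin{enumerate}
\item[\rm(i)] $X\sim\PP_{\alpha\delta}(\zeta)$, and the law of $Y$ given $X$ is
$\PD(\alpha,-\alpha\delta)\hy\Frag(X,\cdot)$.
\item[\rm(ii)] $Y\sim\PP_\alpha(\tau_\delta(\zeta))$, and the law of $X$ given
$Y$ is $\PP_\delta(\zeta)\hy\Coag(Y,\cdot)$.
\end{enumerate}
On an input with $\alpha$-diversity $v^{-\alpha}$, the operator in {\rm(ii)} is
coagulation by an independent $\PK_\delta(\eta^{(v)})$ mass partition, with
$\eta^{(v)}$ as in \eqref{eta}.
\end{thm}

\begin{proof}
Each condition determines the law of $(X,Y)$, and by Propositions \ref{coagI} and
\ref{fragI} one pair satisfies both. The last assertion is contained in
Proposition \ref{coagI}.
\end{proof}

\begin{rem}
If $\zeta=\gamma_{\theta/(\alpha\delta)}$, with $\gamma_0=0$, the average of
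\eqref{joint} is proportional to $s^{-\theta/\alpha}v^{-\theta}$. Then
$Q\sim\PD(\delta,\theta/\alpha)$ and $Y\sim\PD(\alpha,\theta)$ are independent.
So Pitman's duality for $\theta\ge0$ is a consequence of the proof.
\end{rem}

\begin{rem}
At index $0$ the Laplace exponent vanishes and the family \eqref{law} is not
defined. One can give a meaning to $\delta=0$, for $\zeta>0$, by taking $\tau_0$
to be the gamma subordinator, with L\'evy measure $m_0(dx)=x^{-1}e^{-x}dx$. The
substitution in Proposition \ref{key} gives
$\int K_t\,m_0(dt)=\alpha m_0\otimes\PD(\alpha,0)$. The coupling \eqref{coupleI}
then yields the duality in the same way, with $X\sim\PD(0,\alpha\zeta)$ given
$\zeta$.
\end{rem}

\section{DGM type duality for $\PP_\alpha(\zeta)$}\label{secDGM}
This time there is only one cluster. Put $a=(1-\alpha)/\alpha$, let
$\gamma_a,\gamma_1,\zeta,\tau_\alpha$ be independent, and set
$\gamma_{1/\alpha}=\gamma_a+\gamma_1$ and $L=\gamma_{1/\alpha}+\zeta$. Divide
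$J_\alpha(L)$ into the cluster $C=J_\alpha((0,\gamma_a])$ and the remainder
$R=J_\alpha((\gamma_a,L])$. Define
\begin{equation}\label{coupleII}
Y=\bar J_\alpha(L),\qquad X=\overline{R\cup\{|C|\}},\qquad
\tilde X=|C|/\tau_\alpha(L).
\end{equation}
Thus $X$ arises from $Y$ by merging the cluster into the single term $\tilde X$.

\subsection{Fragmentation}
The operator $\Frag\hy\PD(\alpha,1-\alpha)(p,\cdot)$ makes a size-biased pick,
choosing the term $p_i$ with probability $p_i$. It replaces that term by
$(p_iV_k)_{k\ge1}$, for an independent $V\sim\PD(\alpha,1-\alpha)$, and ranks the
result.

\begin{prop}\label{fragII}
In \eqref{coupleII} we have $X\sim\PP_\alpha(\zeta)$, and the law of $Y$ given
$X$ is $\Frag\hy\PD(\alpha,1-\alpha)(X,\cdot)$.
\end{prop}

\begin{proof}
As before we may fix $\zeta=b\ge0$. Since $\tau_\alpha$ has stationary
independent increments, $C$ is independent of $(\gamma_1,R)$, and given
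$b+\gamma_1=t$ the remainder $R$ is distributed as $J=J_\alpha(t)$. By
Proposition \ref{key} with $\theta=1-\alpha$, the pair $(|C|,\bar C)$ has law
$m_{1-\alpha}\otimes\PD(\alpha,1-\alpha)$. So $Y$ is obtained by splitting the
term $\tilde X$ of $X$ according to $\bar C\sim\PD(\alpha,1-\alpha)$, which is
independent of $(X,\tilde X)$.

It remains to find the law of $(X,\tilde X)$. For a test function $F$ put
$F^*(p)=\sum_ip_iF(p,p_i)$. Because $m_{1-\alpha}(dx)=(x/\alpha)\,m_{-\alpha}(dx)$
and $J$ has intensity $t\,m_{-\alpha}$, (P3) gives
\[
\E\bigl[F(X,\tilde X)\mid b+\gamma_1=t\bigr]
=\frac1{\alpha t}\,\E\sum_{x\in J}xF\bigl(\bar J,x/|J|\bigr)
=\frac1{\alpha t}\,\E\bigl[|J|\,F^*(\bar J)\bigr].
\]
Integrate against $e^{b-t}dt$ on $(b,\infty)$ and use \eqref{tilt}. The integrand
becomes an exact derivative:
\[
\E F(X,\tilde X)
=\E\Bigl[F^*(P)\int_b^\infty\frac{S}{\alpha}\,t^{1/\alpha-1}
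e^{b-t^{1/\alpha}S}\,dt\Bigr]
=\E\bigl[e^{b-b^{1/\alpha}S}F^*(P)\bigr].
\]
By \eqref{law}, this says that $X\sim\PP_\alpha(b)$ and that $\tilde X$ is a
size-biased pick from $X$.
\end{proof}

\subsection{Coagulation}
For $0<s<1$, let $s\hy\Coag(p,\cdot)$ be the law of the mass partition obtained
by selecting each term of $p$ independently with probability $s$ and merging the
selected terms. This is coagulation by a simple bridge. In our coupling the
relevant proportion is
\[
s_1=\frac{\gamma_a}{L}=\beta_{(a,1)}W,\qquad\text{where}\quad
\beta_{(a,1)}=\frac{\gamma_a}{\gamma_{1/\alpha}},\quad
W=\frac{\gamma_{1/\alpha}}{\gamma_{1/\alpha}+\zeta}.
\]
The beta variable is independent of $(\gamma_{1/\alpha},\zeta,\tau_\alpha)$, and
hence of $(W,Y)$. So $(s_1,Y)$ has the joint law prescribed in
\cite[Theorem 4.3]{J10}, and the operator in \eqref{dualII} is
\[
s_1\hy\Coag(p,\cdot)=\int s\hy\Coag(p,\cdot)\Pr(s_1\in ds\mid Y=p).
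\]

\begin{prop}\label{coagII}
In \eqref{coupleII} we have $Y\sim\PP_\alpha(\gamma_{1/\alpha}+\zeta)$, and the
law of $X$ given $Y$ is $s_1\hy\Coag(Y,\cdot)$. Given $Y=p$, with
$T_\alpha(p)=v$, the variable $s_1$ is distributed as a product
$\beta_{(a,1)}W^{(v)}$ of independent factors, where the law of $1-W^{(v)}$ on
$[0,1)$ is proportional to
\begin{equation}\label{W}
(1-y)^{1/\alpha-1}y^{-1/\alpha-1}\,
\E\bigl[\zeta^{1/\alpha}e^{\zeta-v(\zeta/y)^{1/\alpha}}\bigr]dy
+\frac{\alpha}{v}\Pr(\zeta=0)\,\varepsilon_0(dy),
\end{equation}
and $\varepsilon_0$ is the unit mass at $0$.
\end{prop}

\begin{proof}
The law of $Y$ follows by conditioning on $L$. The $k$th term of $Y$ belongs to
the cluster exactly when $U_k\le s_1$, so \eqref{unif} with
$Z=(\gamma_a,\gamma_1,\zeta)$ gives the law of $X$ given $Y$. By \eqref{tilt},
the law of $(\gamma_{1/\alpha},\zeta)$ given $Y=p$ is proportional to
\[
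g^{1/\alpha-1}e^{b-v(g+b)^{1/\alpha}}\,dg\,\Pr(\zeta\in db).
\]
The value of $1-W$ is $y=b/(g+b)$. For $b>0$, substituting $g=b(1-y)/y$ gives the
first term of \eqref{W}. For $b=0$ we have $y=0$, and the integral over $g$ is
$\alpha/v$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.3(iii)]{J10} the exponential is printed with $y^{1/\alpha}$ in
place of $y^{-1/\alpha}$. This is a misprint, since that expression is not
integrable at $0$. The atom in \eqref{W} is not displayed there, and is needed
only when $\Pr(\zeta=0)>0$.
\end{rem}

\subsection{Duality}
We have now verified both arrows of \eqref{dualII} for one and the same pair.

\begin{thm}[{James \cite[Theorem 4.4]{J10}}]\label{thmII}
Let $0<\alpha<1$ and let $\zeta\ge0$ be any random variable. For random elements
$X,Y$ of $\mathcal P$, conditions {\rm(i)} and {\rm(ii)} are equivalent.
\begin{enumerate}
\item[\rm(i)] $X\sim\PP_\alpha(\zeta)$, and the law of $Y$ given $X$ is
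$\Frag\hy\PD(\alpha,1-\alpha)(X,\cdot)$.
\item[\rm(ii)] $Y\sim\PP_\alpha(\gamma_{1/\alpha}+\zeta)$, and the law of $X$
given $Y$ is $\beta_{(\frac{1-\alpha}{\alpha},1)}
\frac{\gamma_{1/\alpha}}{\gamma_{1/\alpha}+\zeta}\hy\Coag(Y,\cdot)$.
\end{enumerate}
On an input with $\alpha$-diversity $v^{-\alpha}$, the operator in {\rm(ii)} uses
an independent selection probability $\beta_{(\frac{1-\alpha}{\alpha},1)}W^{(v)}$,
with $W^{(v)}$ specified by \eqref{W}.
\end{thm}

\begin{proof}
Each condition determines the law of $(X,Y)$, and by Propositions \ref{fragII}
and \ref{coagII} the pair \eqref{coupleII} satisfies both. The last assertion is
contained in Proposition \ref{coagII}.
\end{proof}

\end{document}
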